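# Complete entanglement criteria from magnetic-sublevel populations: beyond su(d) squeezing inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin squeezing inequalities extract all the entanglement that is visible in the first two moments of a large collective spin. No comparable set of inequalities has been available for Zeeman-sublevel populations, or for general observables of $d$-level atoms. We give one, for any $K$ observables. Data that satisfy it are reproduced by a separable state up to the projection noise of $K$ atoms, whatever the atom number $N$. We also solve the problem of choosing the best observables in the inequality of Müller-Rigat, Lewenstein and Frérot, and show that even this choice misses detectable entanglement. For $d\ge3$, no semidefinite test of size independent of $N$ attains our precision. As applications, we find the complete criteria for isotropic spin-1 ensembles in closed form, and the optimal large-$N$ noise thresholds of twin-Fock states of any spin.

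## 1 Introduction

Entanglement in atomic ensembles is usually certified from the means and variances of a few collective observables [1]. When a criterion fails, one would like to know whether a better criterion could succeed on the same data. For the collective spin, the generalized spin squeezing inequalities (SSI) settle this question at large $N$ [2,3].

Spinor gases provide more data, because every Zeeman sublevel can be imaged. Extending ref. [3], Müller-Rigat, Lewenstein and Frérot [4] derived one inequality for an arbitrary list of single-atom observables. Adding observables can weaken it, and they left the best choice open. Vitagliano, Gühne and Tóth [5] then showed that, for a basis of su($d$), these inequalities describe mixtures of products of possibly non-positive matrices. They asked for the complete set of conditions for actual separable states, already for spin 1. Convergent semidefinite hierarchies exist [6], but convergence does not tell us which level suffices at a given $N$.

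Here we answer both questions. Our construction combines a convex-roof bound, in the spirit of ref. [7], with the known form of the pair marginals of finite exchangeable laws [8]. Its completeness follows from a rounding argument of Shapley–Folkman type [9]. Occupation numbers were relaxed in a related way for Bell inequalities in ref. [10].

**Framework.** Take $N\ge2$ atoms with $d$ levels, and Hermitian observables $\hat o_1,\dots,\hat o_K$ that are the same for each atom. Define

$$m_k=\frac1N\sum_i\langle\hat o_k(i)\rangle,\qquad C_{kl}=\frac1{N(N-1)}\sum_{i\ne i'}\langle\hat o_k(i)\hat o_l(i')\rangle. \tag{1}$$

The measured data may be any linear functions of $(m,C)$. In a spin-$j$ gas, $d=2j+1$ and the observables are the projectors $\hat n_{a,s}$ onto sublevel $s$ along axis $a$. Their sums over atoms are the populations $\hat N_{a,s}$, and $C$ is measured within each axis.

For a pure single-atom state, let $x(\psi)$ be the vector with components $\langle\psi|\hat o_k|\psi\rangle$. With $\Gamma=C-mm^T$, the result of ref. [4] is that separable states obey

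$$N\,\mathrm{Tr}(P\Gamma)\ge\mathrm{Tr}\,C-\beta,\qquad\beta=\max_\psi|x(\psi)|^2, \tag{2}$$

for every projector $P$. The SSI and the su($d$) squeezing inequalities are special cases.

**Central result.** For a real symmetric matrix $W$ and a vector $h$, put $q(x)=x^TWx+h\cdot x$. Our inequality is

$$\mathrm{Tr}(WC)+h\cdot m\ \ge\ b_N(W,h):=\frac1{N-1}\min\Big[N\,q\Big(\sum_{r=0}^Kw_rx_r\Big)-\sum_{r=0}^Kw_r\,q(x_r)\Big]. \tag{3}$$

The minimum runs over probabilities $w_r$ and $K+1$ pure single-atom states, with $x_r=x(\psi_r)$. The number of variables does not depend on $N$. Call $(W,h)$ *accessible* if the data determine the left side. For a real vector $u$, let $\delta_u$ be the difference between the extreme eigenvalues of $\hat o_u=\sum_ku_k\hat o_k$.

**Result 1** (Appendix A).

(a) *Every separable state obeys Eq. (3).*

(b) *Suppose the data obey Eq. (3) for all accessible $(W,h)$. Then there are a pair $(m,C)$ agreeing with the data and a separable state with means $m$ and correlations $C+\Delta/[N(N-1)]$, where*

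$$0\le u^T\Delta u\le K\delta_u^2/4\quad\text{for all }u. \tag{4}$$

(c) *Suppose a state $\hat\rho$ satisfies the hypothesis of (b), and $\epsilon=Kd^2/N\le1$. Then $(1-\epsilon)\hat\rho+\epsilon\mathbb 1/d^N$ has exactly the data of a separable state.*

The quantity $u^T\Delta u$ is the error in the two-body part of the variance of $\sum_i\hat o_u(i)$. It is at most the projection noise of $K$ atoms, while squeezing is measured against that of $N$ atoms. We call the family *complete* in this sense. By (c), if any criterion based on these data still detects a state after a white-noise fraction $Kd^2/N$ is added, then Eq. (3) detects that state.

Since $b_N$ is concave in $(W,h)$, finding the most violated inequality is a convex problem. Adding observables only enlarges the family. Appendix A also gives a version for entanglement depth larger than $k$, with error at most $(K+1)k^2\delta_u^2/4$.

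**Optimal choice of observables.** The next result identifies everything that Eq. (2) can detect.

**Result 2** (Appendix B). *A pair $(m,C)$ obeys Eq. (2) for every list of real linear combinations of the $\hat o_k$ and the identity if and only if there is a distribution of pure states for which $x(\psi)$ has mean $m$ and a covariance matrix $\Sigma$ satisfying*

$$-\frac{\Sigma}{N-1}\preceq\Gamma\preceq\Sigma. \tag{5}$$

*If $C$ is known only in diagonal blocks, the same holds with the combinations, the projectors and Eq. (5) taken within blocks. The family (3) implies Eq. (5).*

When Eq. (5) fails, the proof constructs violating observables by convex optimization. The applications below show that Eq. (3) is strictly stronger than Eq. (5).

**Limits of semidefinite tests.** A *semidefinite test of size $R$* accepts the data if some auxiliary variables make an $R\times R$ real symmetric matrix positive semidefinite. This matrix is affine in the data and the auxiliary variables, with coefficients that may depend on $N$. The test must accept all separable states. Examples of $N$-independent size are Eq. (2) for a fixed list of observables, and partial transposition of the *pair state*, meaning the two-atom reduced state averaged over ordered pairs.

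**Result 3** (Appendix C). *Let $d\ge3$ and let all su($d$) data be known. For each $R$ there is $c>0$ such that, for all large $N$, every test of size $R$ accepts a bosonic $N$-atom state whose pair state is at trace distance at least $c/N$ from all separable two-atom states.*

A separable state with the same means therefore misses some collective second moment by order $N$, compared with order one in Eq. (4). Result 3 builds on the obstruction of Scheiderer [11], applied to separability by Fawzi [12]. Related bounds for particular hierarchies and for growing dimension appear in ref. [13].

## 2 Applications to isotropic spin-1 ensembles

Measure the populations along a uniformly random axis $a$, and denote the average over $a$ by an overline. Define

$$\mathcal J=\frac{\langle\hat{\mathbf J}^2\rangle}{N^2},\qquad \mathcal P=\frac{15\,\overline{\langle\hat N_{a,0}^2\rangle}+\langle\hat{\mathbf J}^2\rangle-N(N+4)}{2N^2},$$

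where $\hat{\mathbf J}$ is the collective spin. For rotationally invariant states, these two numbers determine all su(3) data.

**The complete set.** Separable states obey (Appendix D)

$$\mathcal P\le1,\qquad N\mathcal J\ge\max(1,2\mathcal P), \tag{6}$$

and, for $0\le\kappa\le2N/(2N-1)$,

$$\mathcal P-\kappa\Big(\mathcal J-\frac2N\Big)\ \ge\ \min\left\{\frac13,\ 1-\frac{(2-\kappa/N)^2}{4(2-\kappa)}\right\}. \tag{7}$$

These conditions are equivalent to the whole family (3) for the data $(\mathcal J,\mathcal P)$, so they are complete. The bound $N\mathcal J\ge1$ is the singlet SSI [3]. The second branch of Eq. (7) describes a curved boundary, which Eq. (2) does not reproduce.

**A state missed by all earlier squeezing inequalities.** Let $N\ge16$ be a multiple of 4, and apply a uniformly random global rotation to

$$|1\rangle^{\otimes N/2}\otimes\Big(\frac{|1,0\rangle-|0,1\rangle}{\sqrt2}\Big)^{\otimes N/4}. \tag{8}$$

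This partially magnetized state is an eigenstate of the all-to-all bilinear-biquadratic model [14]. It has $\mathcal J=9/16+3/(4N)$ and $\mathcal P=5/8-1/(2N)$. At $\kappa=2N/(3N-2)$ it violates Eq. (7) by

$$\frac{N-2}{2N(3N-2)},$$

which corresponds to a violation of order $N$ in the collective second moments.

The rotation-averaged state satisfies Eq. (2) for every choice of single-atom observables. Its pair state is also separable, so no two-atom entanglement criterion applied to it can succeed.

## 3 Applications to twin-Fock states of any spin

Let $j\ge1$, and let $\hat\tau_0$ project onto the sublevels $s=\pm j$. Let $\hat\tau_1,\hat\tau_2,\hat\tau_3$ be the Pauli operators on that subspace, and put $\hat T_\alpha=\sum_i\hat\tau_\alpha(i)$. The family (3) implies (Appendix E)

$$\sum_{\alpha=1}^{\ell}C_{\alpha\alpha}\ \le\ \frac{\langle\hat T_0\rangle\,\mathrm{Var}(\hat T_3)}{N^2}+\frac{\sqrt{\mathrm{Var}(\hat T_0)}}{2N},\qquad\ell=1,2. \tag{9}$$

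For spin 1, $\hat\tau_1=\hat n_{y,0}-\hat n_{x,0}$, and the case $\ell=1$ needs only the three-axis population data of ref. [4].

The leading term has the form of the criteria for fluctuating particle number [15]. Those criteria normalize each shot by its value of $\hat T_0$, whereas Eq. (9) uses first and second moments alone. The corresponding second-moment inequality of ref. [16] becomes trivial for unpolarized states.

**Optimal thresholds.** Consider the twin-Fock state, with $N/2$ bosons in each of the sublevels $\pm j$. Depolarize each atom by $\rho\mapsto\eta\rho+(1-\eta)\mathbb 1/d$, and set $t=\eta+2(1-\eta)/d$. We compare two data sets: three-axis populations for spin 1 ($\ell=1$), and all su($d$) data ($\ell=2$). As $N\to\infty$, the detection thresholds are given by

$$\begin{aligned}(1+\ell/2)\,\eta^2&=t&&\text{for Eq. (2) with the best observables},\\ (t+\ell/2)\,\eta^2&=t^2&&\text{for Eq. (9)}.\end{aligned} \tag{10}$$

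Below the second threshold, a separable state reproduces the data exactly for all large $N$. No criterion based on these data can therefore improve on it. The roots of Eq. (10) are as follows, with lower values meaning better noise tolerance.

| Data | Eq. (2), best observables | Eq. (9), optimal |
|---|---|---|
| spin 1, axes $x,y,z$ | 0.787 | 0.775 |
| spin 1, all su(3) data | 0.667 | 0.642 |
| spin 2, all su(5) data | 0.622 | 0.558 |
| spin 8, all su(17) data | 0.548 | 0.369 |
| any $d$, all su($d$) data | above $1/2$ | below $2/\sqrt d$ |

In the first row, the two spin-1 witnesses written out in ref. [4] require $\eta>\sqrt{14/17}\approx0.907$. The last row shows that the ratio of the two thresholds grows without bound with the spin.

## 4 Conclusions

Eq. (3) describes the first and second collective moments of separable states, for arbitrary observables, with an error independent of the atom number. It implies Eq. (2) for every choice of observables, and it detects states that all those choices miss. It gives the complete set of conditions asked for in ref. [5]. Result 3 shows that such a set cannot be a semidefinite test of fixed size.

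Two limitations remain. As with $\beta$, evaluating $b_N$ in a new setting requires a certified global optimum of a nonconvex function. Also, completeness holds to the precision of Eq. (4), so entanglement involving only a few atoms can escape detection.

## Appendix A. Derivation of the central inequality and its completeness

**Validity.** An *ensemble* is a finite list of pure states $\psi_r$ with probabilities $w_r$. Put $\mu=\sum_rw_rx_r$ and assign to the ensemble the data

$$m=\mu,\qquad(N-1)C=N\mu\mu^T-\sum_rw_rx_rx_r^T. \tag{A1}$$

A pure product state has exactly these data, with $N$ weights equal to $1/N$.

On the data (A1), the left side of Eq. (3) equals $[Nq(\mu)-\sum_rw_rq(x_r)]/(N-1)$. Fix the states and $\mu$. This expression is then affine in $w\ge0$, which is subject to $K+1$ linear equations. Its minimum is attained at a vertex, where at most $K+1$ weights are nonzero. Hence Eq. (3) holds for every ensemble, and by linearity for mixtures of their data. This proves (a).

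**Reduction of the converse.** Let $\mathcal R$ be the convex hull of the data (A1) of ensembles with $K+1$ members. It is compact, and $b_N(W,h)$ is the minimum of $\mathrm{Tr}(WC)+h\cdot m$ on it. Apply the separation theorem to the image of $\mathcal R$ in the space of measured data. It shows that data obeying all accessible inequalities agree with a point of $\mathcal R$. The conclusions of (b) and (c) are preserved by mixing, so it suffices to treat one ensemble with $K+1$ members.

**Rounding.** Let $f_r=Nw_r-\lfloor Nw_r\rfloor$ and $L=\sum_rf_r$. Then $L$ is an integer smaller than $K+1$, so $L\le K$. If $L=0$, the data are those of a product state and both conclusions hold.

Otherwise, put $\lfloor Nw_r\rfloor$ atoms in $\psi_r$ for each $r$. Put the remaining $L$ atoms in

$$\rho_*=\frac1L\sum_rf_r|\psi_r\rangle\langle\psi_r|,$$

whose vector of means is $x_*=\sum_rf_rx_r/L$. This product state has means $\mu$. Its value of $N(N-1)C$ exceeds that in Eq. (A1) by

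$$\Delta=\sum_rf_rx_rx_r^T-Lx_*x_*^T=\sum_rf_rv_rv_r^T,\qquad v_r=x_r-x_*.$$

Thus $u^T\Delta u$ is $L$ times the variance of a variable confined to an interval of length $\delta_u$. Such a variance is at most $\delta_u^2/4$, which proves (b).

**White noise.** The operator $\zeta_r=(|\psi_r\rangle\langle\psi_r|-\rho_*)/d$ is traceless and has norm at most $1/d$. Form a product state with $\lfloor N/2\rfloor$ atoms in each of $\mathbb 1/d\pm\zeta_r$, and any remaining atom in $\mathbb 1/d$. It has the means of white noise. Its value of $N(N-1)C$ is that of white noise minus $2\lfloor N/2\rfloor d^{-2}v_rv_r^T$.

Give this state the weight $\pi_r=(1-\epsilon)f_rd^2/(2\lfloor N/2\rfloor)$. Since $\epsilon\ge1/N$,

$$\sum_r\pi_r\le\frac{(1-\epsilon)Kd^2}{N-1}\le\epsilon.$$

Give weight $1-\epsilon$ to the rounded state and the remaining weight to white noise. The term $\Delta$ cancels, proving (c).

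**Sharpness.** Take $d$ even, $N\ge d$, and the projectors onto $K=d-1$ basis states as observables. An ensemble of the $d$ basis states with half-integer $Nw_r$ gives data with zero population variances. Any actual state with those means has variance at least $1/4$ in each of the $d$ populations. Averaging over signed sums of the populations gives a $u$ with $\delta_u\le2$ and $u^T\Delta u\ge(K+1)/4$. For arbitrary input data, Eq. (4) is therefore sharp within a factor of four.

**Entanglement depth.** A $k$-producible state is a mixture of products of pure states of blocks with at most $k$ atoms. Let each $\psi_r$ now be a state of $n_r\le k$ atoms, with its own data $(x_r,c_r)$ as in Eq. (1). In Eq. (A1), replace $x_rx_r^T$ by

$$B_r=n_rx_rx_r^T-(n_r-1)c_r,$$

where the last term is absent if $n_r=1$. In the second term of Eq. (3), replace $q(x_r)$ by $\mathrm{Tr}(WB_r)+h\cdot x_r$. A product of blocks has these data with $w_r=n_r/N$. The validity and reduction arguments are unchanged.

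To round, use $\lfloor Nw_r/n_r\rfloor$ blocks of type $r$. The remainders $f_r=Nw_r-n_r\lfloor Nw_r/n_r\rfloor$ sum to an integer $L<(K+1)k$. Put these $L$ atoms in the $f$-weighted average $\rho_*$ of the blocks' mean single-atom states. Then $\Delta=\sum_rf_rB_r-Lx_*x_*^T$, that is,

$$u^T\Delta u=L\,\mathrm{Var}_{\rho_*}(\hat o_u)-\sum_r\frac{f_r}{n_r}\mathrm{Var}_{\psi_r}\Big(\sum_i\hat o_u(i)\Big).$$

Both terms lie in $[0,Lk\delta_u^2/4]$. A $k$-producible state therefore reproduces the data with $|u^T\Delta u|\le(K+1)k^2\delta_u^2/4$.

## Appendix B. Recovering and optimizing the inequality of ref. [4]

**Eq. (3) implies Eq. (5).** For a point of $\mathcal R$, let $A$ be the covariance of $\mu$ between ensembles. Let $A'$ be the mean covariance of $x_r$ within an ensemble. Eq. (A1) gives $\Gamma=A-A'/(N-1)$, the decomposition used in ref. [4]. The total covariance $\Sigma=A+A'$ then satisfies Eq. (5).

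**Eq. (5) implies Eq. (2).** Eq. (5) is preserved by any affine change of observables, and it gives

$$\mathrm{Tr}\,C-N\,\mathrm{Tr}(P\Gamma)=|m|^2+\mathrm{Tr}[(1-P)\Gamma]-(N-1)\mathrm{Tr}(P\Gamma)\le|m|^2+\mathrm{Tr}\,\Sigma\le\beta.$$

**Construction of violating observables.** Let

$$\mathcal U=\{S:\ S\succeq\Gamma,\ S\succeq-(N-1)\Gamma\}.$$

All its elements are positive semidefinite. If Eq. (5) has no solution, the closed convex set $\{0\}\times\mathcal U$ is disjoint from the compact convex hull of the points $(x-m,(x-m)(x-m)^T)$, with $x=x(\psi)$. Strict separation gives $g$ and a symmetric $G$ such that

$$\max_\psi\big[g\cdot(x-m)+(x-m)^TG(x-m)\big]-\inf_{S\in\mathcal U}\mathrm{Tr}(GS)<0. \tag{B1}$$

The left side is convex in $(G,g)$. Finiteness of the infimum forces $G\succeq0$. Adding a small multiple of the identity to $G$ preserves Eq. (B1), so we may take $G\succ0$. Define

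$$\hat o'=G^{1/2}(\hat o-m)+\tfrac12G^{-1/2}g.$$

For these observables, $m'=G^{-1/2}g/2$ and $\Gamma'=G^{1/2}\Gamma G^{1/2}$. The maximum in Eq. (B1) equals $\beta'-|m'|^2$.

Write $\Gamma'=\Gamma'_+-\Gamma'_-$ in positive and negative parts. The matrix $G^{-1/2}[\Gamma'_++(N-1)\Gamma'_-]G^{-1/2}$ belongs to $\mathcal U$. Therefore

$$\beta'<|m'|^2+\mathrm{Tr}\,\Gamma'_++(N-1)\mathrm{Tr}\,\Gamma'_-.$$

This violates Eq. (2), with $P$ the projector onto the negative eigenspace of $\Gamma'$. For block data, keep only the diagonal blocks of every matrix. Then $G$ and $P$ are block diagonal. This proves Result 2.

## Appendix C. Proof that tests of fixed size are incomplete

The data are now equivalent to the pair state. Let $\mathcal B$ be the set of states on the symmetric subspace of two atoms. Let $\mathcal K\subset\mathcal B$ be the convex hull of the projectors onto the vectors $|\psi\psi\rangle$. These projectors span the Hermitian operators on that subspace, so $\mathcal K$ has nonempty interior in the affine hull of $\mathcal B$. Every test accepts $\mathcal K$.

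A set has a *lift* of size $R$ if it is defined by an $R\times R$ linear matrix inequality with auxiliary variables. We use the following standard factorization [17]. On such a set there is a semialgebraic map $\rho\mapsto A(\rho)\succeq0$, of size at most $R+1$, such that every nonnegative affine function equals $\mathrm{Tr}[BA(\rho)]$ for some $B\succeq0$. To obtain it, restrict the matrix inequality to the affine hull of its solutions and remove the common kernel. Then apply semidefinite duality, and select the auxiliary variables semialgebraically.

**Step 1: $\mathcal K$ has no lift.** This auxiliary step applies the method of refs. [11,12]. Consider a variant of the Choi–Lam polynomial [18],

$$Q(\xi)=\xi_1^2\xi_2^2\xi_3^2+\xi_1^2+\xi_2^2+\xi_3^2-4\xi_1\xi_2\xi_3.$$

It is nonnegative on $\mathbb R^3$ by the arithmetic-geometric mean inequality. We first show that it is not a sum of polynomial squares on the plane $\Pi=\{\xi_1+\xi_2+\xi_3=-1\}$.

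In such a sum, each squared polynomial would have degree at most three. It would be affine on each line $\xi_a=0$, because $Q$ is quadratic there. These lines form a triangle. Subtracting the affine interpolant at its vertices shows that the polynomial is an affine function plus a multiple of $\xi_1\xi_2\xi_3$. It must vanish at the three permutations of $(1,-1,-1)$, which are non-collinear zeros of $Q$. It is thus a multiple of $\xi_1\xi_2\xi_3-1$. This would make $Q$ constant on the line $\xi_1=0$, which is false.

Suppose now that $\mathcal K$ has a lift. So does its section $\mathcal K_0$ by the hyperplane

$$\sum_{a=1}^3\mathrm{Tr}\big[\rho\,(|a\rangle\langle a|-\mathbb 1/3)^{\otimes2}\big]=0.$$

This section is generated by the states $\psi=(e^{i\phi_1},e^{i\phi_2},e^{i\phi_3},0,\dots)/\sqrt3$. Put $\alpha_1=\phi_2-\phi_3$ and cyclically, and define

$$p_\varepsilon(\alpha)=Q\Big(\big(\varepsilon^{-1}\tan\tfrac{\alpha_a}2-\tfrac13\big)_{a=1,2,3}\Big)\prod_{a=1}^3\cos^2\frac{\alpha_a}2.$$

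Since $Q$ has degree two in each variable, $p_\varepsilon$ is a combination of the functions $e^{i\sum_ak_a\alpha_a}$ with $|k_a|\le1$. Each equals $e^{i\sum_an_a\phi_a}$ with $\sum_an_a=0$ and $|n_a|\le2$. Each is therefore a multiple of a matrix element of $|\psi\psi\rangle\langle\psi\psi|$. So $p_\varepsilon$ comes from a nonnegative affine function on $\mathcal K_0$.

By the factorization, every $p_\varepsilon$ is a sum of squares from one finite-dimensional space, spanned by the entries of $A^{1/2}$. These entries are semialgebraic in the $e^{i\alpha_a}$, hence analytic near some point. After rephasing the basis, we may take that point to be $\alpha=0$.

Choose a basis $u_k$ of their germs whose lowest-order Taylor terms, of degrees $e_k$, are linearly independent. Substitute $\alpha_a=2\varepsilon(\xi_a+1/3)$ with $\xi\in\Pi$, and let $\varepsilon\to0$. Locally uniformly, $p_\varepsilon\to Q$, and the functions $\varepsilon^{-e_k}u_k$ tend to linearly independent polynomials.

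In this rescaled basis, $p_\varepsilon$ has a positive semidefinite Gram matrix. Integration over a disc shows that these matrices stay bounded, because the matrix of overlaps of the basis has a positive definite limit. A convergent subsequence expresses $Q$ as a sum of polynomial squares on $\Pi$, a contradiction.

**Step 2: lifts of bounded size cannot converge to $\mathcal K$.** Suppose sets $\mathcal K\subset\mathcal T_n\subset\mathcal B$ with lifts of bounded size converge to $\mathcal K$ in Hausdorff distance. Let $\mathcal L$ be the compact set of affine functions with values in $[0,1]$ on $\mathcal K$. For some $\varepsilon_n\to0$, the factorization gives

$$l(\rho)+\varepsilon_n=\mathrm{Tr}[A_n(\rho)B_n(l)]\qquad(\rho\in\mathcal K,\ l\in\mathcal L).$$

We rescale the factors, in the spirit of ref. [19]. Compress both families alternately to the joint range of each, until both have full joint range. This preserves the traces and makes the family $A_n$ bounded.

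Take a matrix of maximal determinant in its closed convex hull. Transform it to the identity by a congruence, and apply the inverse congruence to $B_n$. Maximality bounds $\mathrm{Tr}\,A_n(\rho)$ by the matrix size. The factorization gives $\mathrm{Tr}\,B_n(l)\le1+\varepsilon_n$.

After padding with zeros, Tychonoff's theorem provides a pointwise cluster point, for which $l(\rho)=\mathrm{Tr}[A(\rho)B(l)]$. Hence

$$\mathcal K=\{\rho:\ \exists A\succeq0\text{ with }l(\rho)=\mathrm{Tr}[AB(l)]\text{ for all }l\in\mathcal L\}.$$

The equations define an affine subspace, so this is a lift. This contradicts Step 1.

**Step 3: an accepted entangled state.** Suppose Result 3 fails. Then there are tests of size $R$, with $N\to\infty$, whose accepted bosonic states all have pair states within $o(1/N)$ of separability.

Their intersections with $\mathcal B$ have lifts of bounded size. By Step 2, along a subsequence they contain points converging to some $y\in\mathcal B\setminus\mathcal K$. The segment from an interior point of $\mathcal K$ to $y$ crosses the boundary of $\mathcal K$ at a state

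$$\rho_0=\sum_kp_k|\psi_k\psi_k\rangle\langle\psi_k\psi_k|,\qquad p_k>0,$$

which has full rank on the symmetric subspace. By convexity, the tests eventually accept a fixed neighbourhood of $\rho_0$ in $\mathcal B$.

Choose a supporting Hermitian operator $V\ne0$ on the symmetric subspace, with $\langle\psi\psi|V|\psi\psi\rangle\ge0$ for all $\psi$ and $\mathrm{Tr}(V\rho_0)=0$. Full rank implies $V|\psi\psi\rangle\ne0$ for one of the $\psi_k$, say $\psi=\psi_1$. Since $\psi$ is a minimizer with value zero, $\langle\psi\chi|V|\psi\psi\rangle=0$ for all $\chi$. There is thus a unit vector $\chi\perp\psi$ with $\langle\chi\chi|V|\psi\psi\rangle=-\gamma<0$.

In the modes $\psi,\chi$, take $|\Psi\rangle=\cos\vartheta\,|N,0\rangle+\sin\vartheta\,|N-2,2\rangle$. Its pair state tends to $|\psi\psi\rangle\langle\psi\psi|$ and satisfies

$$\langle V\rangle\le-\frac{2\gamma\cos\vartheta\sin\vartheta}{\binom N2^{1/2}}+\frac{(2N-3)\|V\|\sin^2\vartheta}{\binom N2}\le-\frac{c'}N$$

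for a small fixed $\vartheta>0$ and some $c'>0$. Mix $\Psi$, with weight $p_1$, and the states $\psi_k^{\otimes N}$, with weights $p_k$ for $k>1$. The resulting pair state tends to $\rho_0$, so it is eventually accepted. It has $\langle V\rangle\le-p_1c'/N$.

Finally, extend $V$ by zero and let $F$ be the swap. Up to phases, any two unit vectors can be written as $\cos\theta\,e_1\pm\sin\theta\,e_2$ with $e_1,e_2$ orthonormal. The symmetric part of their product is $\cos^2\theta\,|e_1e_1\rangle-\sin^2\theta\,|e_2e_2\rangle$. On this product state,

$$\langle V\rangle\ge-\tfrac12\|V\|\sin^22\theta,\qquad\langle1-F\rangle=\sin^22\theta.$$

So $V+\tfrac12\|V\|(1-F)$ is nonnegative on all separable two-atom states. Our accepted pair state is therefore at distance at least a constant times $1/N$ from them. This contradiction proves Result 3.

## Appendix D. Derivation of the spin-1 inequalities (6) and (7)

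Let $f=\langle F\rangle$ and $\sigma=\langle\hat{\mathbf S}(1)\cdot\hat{\mathbf S}(2)\rangle$ in the pair state. In the Cartesian basis, $\hat n_{a,0}$ projects onto the real vector $a$. Averaging over $a$ gives

$$\overline{\hat n_{a,0}\otimes\hat n_{a,0}}=\frac{1+2F-\hat{\mathbf S}(1)\cdot\hat{\mathbf S}(2)}{15}.$$

It follows that $N\mathcal P=1+(N-1)f$ and $N\mathcal J=2+(N-1)\sigma$.

Consider an ensemble with average state $\rho$ and spin vectors $\mathbf s_r$. Put $s=|\sum_rw_r\mathbf s_r|$ and $\theta=\sum_rw_r|\mathbf s_r|^2\le1$. Eq. (A1) becomes

$$\mathcal P=\mathrm{Tr}\,\rho^2,\qquad\mathcal J=s^2+(2-\theta)/N.$$

**Derivation of Eq. (6).** The bounds $\mathcal P\le1$ and $N\mathcal J\ge1$ are immediate. In the Cartesian basis, $\mathrm{Tr}\,\rho^2=\mathrm{Tr}(\mathrm{Re}\,\rho)^2+s^2/2$. Convexity of the first term gives $2\mathcal P\le2-\theta+s^2\le N\mathcal J$.

**Derivation of Eq. (7).** Put the $z$ axis along the mean spin. Let $t_r=\langle\psi_r|\hat S_z^2|\psi_r\rangle$ and $t=\sum_rw_rt_r\ge s$.

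Write $\psi_r=\mathbf u+i\mathbf v$ with real vectors. Then $\mathbf s_r=2\mathbf u\times\mathbf v$ and $1-t_r=u_z^2+v_z^2$. If $\mathbf n$ is the direction of $\mathbf s_r$, both vectors are orthogonal to $\mathbf n$, so $1-t_r\le1-n_z^2$. Thus $|s_{r,z}|\le|\mathbf s_r|\sqrt{t_r}$, and Cauchy–Schwarz gives $s^2\le\theta t$.

Put $\lambda=s^2/t^2\in[0,1]$, with $\lambda=0$ if $t=0$. Bounding the purity by the squared $z$ populations, we obtain

$$\mathcal J-\frac2N\le\lambda\Big(t^2-\frac tN\Big),\qquad\mathcal P\ge(1-t)^2+\frac{t^2+s^2}2\ge\lambda\big[t^2+(1-t)^2\big]+\frac{1-\lambda}3.$$

The left side of Eq. (7) is thus at least a convex combination of $1/3$ and

$$(2-\kappa)t^2-(2-\kappa/N)t+1.$$

This quadratic is smallest at $t=(2-\kappa/N)/(4-2\kappa)\in[0,1]$, which gives Eq. (7).

**Completeness.** The first branch of Eq. (7) is attained by the three states $|0_x\rangle,|0_y\rangle,|0_z\rangle$ with equal weights. The second is attained by $|1_z\rangle,|0_z\rangle$ with weights $t,1-t$.

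The other corners of the region in the $(\mathcal J,\mathcal P)$ plane are $(1+1/N,1)$, $(2/N,1)$, $(1/N,1/2)$ and $(1/N,1/3)$. They are attained, respectively, by $|1_z\rangle$, by $|0_z\rangle$, by the pair $|{\pm1_z}\rangle$, and by the six coherent states along $\pm x,\pm y,\pm z$, with equal weights. The region is therefore the projection of $\mathcal R$.

**The state (8).** Before rotation, this state has total spin $J=J_z=3N/4$, which gives $\mathcal J$. Its mean single-atom state is $\mathrm{diag}(3/4,1/4,0)$, and $F=-1$ on each antisymmetric pair. Summing over pairs of atoms gives

$$(N-1)f=\frac{5N}8-\frac32,\qquad(N-1)\sigma=\frac{9N}{16}-\frac54.$$

At $\kappa=2N/(3N-2)$, the minimizer above is $t=3/4$, and the second branch of Eq. (7) applies for $N\ge4$. Subtraction gives the violation $(1-\kappa)/(2N)$ stated in the text.

After averaging over rotations, use a Hilbert–Schmidt orthonormal basis of traceless observables. Then $m=0$, and $\Gamma$ is a multiple of the identity on each of the spin and quadrupole sectors. Its traces there are $\sigma/2$ and $f-1/3-\sigma/2$.

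Draw a randomly oriented coherent state with probability $\sigma$, and a randomly oriented $|0\rangle$ otherwise. The matrix $\Sigma$ has the same structure, with traces $\sigma/2$ and $2/3-\sigma/2$. As $0\le\sigma\le9/16$ and $f\le1$, Eq. (5) reduces to

$$(N-1)\Big(f-\frac13-\frac\sigma2\Big)=\frac{N-52}{96}\ \ge\ -\Big(\frac23-\frac\sigma2\Big).$$

The right side is at most $-37/96$, so this holds for $N\ge15$. By Result 2, no version of Eq. (2) is violated.

A rotationally invariant pair state is fixed by $(f,f-\sigma)$, which here lies in $[0,1]^2$. The corners of this square are the rotation averages of $|0,0\rangle$, $|1,1\rangle$, $|1,-1\rangle$ and $|1,0\rangle$. The pair state is therefore separable, as in ref. [20].

## Appendix E. Derivation of inequality (9) and of the thresholds

**The witness.** Consider a point of $\mathcal R$. A bar now denotes an average within an ensemble, and $\mathbb E$ an average over ensembles. Let $\tau_\alpha$ be the single-atom means and $\mathbf v=(\tau_1,\dots,\tau_\ell)$. Since $|\mathbf v|^2+\tau_3^2\le\tau_0^2$ and $\tau_0\le1$,

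$$\tau_0-\tau_3^2\ge\tau_0-\tau_3^2/\tau_0\ge|\mathbf v|^2/\tau_0,$$

with the convention $0/0=0$. The last expression is jointly convex. Put $g=|\bar{\mathbf v}|^2/\bar\tau_0\in[0,1]$.

For $\alpha=0,3$, Eq. (A1) gives

$$\mathrm{Var}(\hat T_\alpha)=N^2\,\mathrm{Var}(\bar\tau_\alpha)+N\,\mathbb E\big[\bar\tau_0-\overline{\tau_\alpha^2}\big].$$

Hence $\mathbb Eg\le\mathrm{Var}(\hat T_3)/N$ and $\mathrm{Var}(\bar\tau_0)\le\mathrm{Var}(\hat T_0)/N^2$. Eq. (A1) also gives

$$\sum_{\alpha=1}^\ell C_{\alpha\alpha}\le\mathbb E|\bar{\mathbf v}|^2=m_0\,\mathbb Eg+\mathrm{Cov}(g,\bar\tau_0)\le m_0\,\mathbb Eg+\tfrac12\sqrt{\mathrm{Var}(\bar\tau_0)}.$$

Together these bounds prove Eq. (9).

For spin 1, $\hat n_{x,0}$ and $\hat n_{y,0}$ equal $(\hat\tau_0\mp\hat\tau_1)/2$, and $\hat\tau_0=1-\hat n_{z,0}$. The correlation $C_{11}$ is twice the sum of the pair correlations of $\hat n_{x,0}$ and $\hat n_{y,0}$, minus $C_{00}$. It is therefore accessible from the three axes.

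**The quantum data.** The noisy twin-Fock state has pair state

$$\omega\otimes\omega+\frac14\sum_{\alpha=1}^3C_{\alpha\alpha}\,\hat\tau_\alpha\otimes\hat\tau_\alpha,\qquad\omega=\frac t2\hat\tau_0+\frac{1-t}{d-2}(1-\hat\tau_0),$$

where

$$C_{11}=C_{22}=\frac{N\eta^2}{2(N-1)},\qquad C_{33}=-\frac{\eta^2}{N-1}.$$

Thus $\mathrm{Var}(\hat T_3)=N(t-\eta^2)$ and $\mathrm{Var}(\hat T_0)=Nt(1-t)$. Eq. (9) is violated at large $N$ whenever $(t+\ell/2)\eta^2>t^2$.

The term $\hat\tau_2\otimes\hat\tau_2$ does not affect the three-axis spin-1 data. For $\ell=1$ we may therefore set $C_{22}=0$ in what follows.

**A matching separable state.** Declare each atom active with probability $t$, independently. Put inactive atoms in $(1-\hat\tau_0)/(d-2)$. Give active atoms the Bloch vectors $(b\cos\varphi,b\sin\varphi,\pm z)$ in the $\pm j$ subspace.

The common phase $\varphi$ is uniform on the circle for $\ell=2$, and on $\{0,\pi\}$ for $\ell=1$. The signs are balanced, with a random extra sign if the number of active atoms is odd. Let $p_{\rm odd}$ be the probability of that event. The pair state has the form above, and it matches the data when

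$$t^2b^2=\frac{\ell N\eta^2}{2(N-1)},\qquad z^2(Nt-p_{\rm odd})=N\eta^2.$$

The requirement $b^2+z^2\le1$ holds for all large $N$ whenever $(t+\ell/2)\eta^2<t^2$. This proves optimality.

For $\ell=2$, the threshold equation can be written as $\eta^2=(t-\eta)(t+\eta)/t$. Its right side is less than $4/d$, which gives the last row of the table.

**The best version of Eq. (2).** Eq. (5) requires $\Sigma_{33}\ge\eta^2$ and $\Sigma_{\alpha\alpha}\ge C_{11}$ for $1\le\alpha\le\ell$. The sum of these entries is at most $t$, because $|\mathbf v|^2+\tau_3^2\le\tau_0$. So $\eta^2+\ell C_{11}\le t$ is necessary.

It is also sufficient. Use the single-atom distribution of the previous paragraph with $tz^2=\eta^2$ and $b^2=1-z^2$, resolving the inactive state into basis states. Its covariance satisfies Eq. (5). Result 2 and the limit $N\to\infty$ give the first line of Eq. (10).

Finally, for spin 1 one has $\mathrm{Var}(\hat{\mathbf J})=N(2-\eta^2)$ and $\sum_{a=x,y,z}\langle\hat N_{a,0}^2\rangle/N^2\to1/3+5\eta^2/12$. At leading order, both spin-1 witnesses of ref. [4] then reduce to $17\eta^2\le14$.
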